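# Complete Automation of Magic Wands over Inductive Predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dardinier, Parthasarathy, Weeks, Müller and Summers proved that their package logic for magic wands is sound and complete. Their theorem uses infinite witness sets and gives no complete algorithm. We make it effective for heaps with user-defined inductive predicates of the standard bounded-treewidth kind. A finite witness set always suffices. For two large classes of problems, it is computable and packaging is decidable in doubly exponential time, with no proof scripts. The time bound is optimal. For lists, doubly linked lists, trees and similar predicates, we decide the entire negation-free, quantifier-free logic, with arbitrarily nested, unguarded wands under the standard semantics. Outside the two classes, a single wand in the current state makes packaging undecidable.

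## 1. Previous results and contribution

A heap f is a *footprint* of A −∗ B if f ⊎ a satisfies B for every model a of A disjoint from f. To *package* the wand is to split the current state into a footprint and a remainder.

The main result of Dardinier et al. [1, Theorems 1 and 2] is that their package logic is sound and complete for this task. A derivation starts from a witness set S_A containing all models of A. When B is intuitionistic, that is, closed under heap extension, the minimal models suffice. Every derivation yields a footprint, provided B is intuitionistic or no permission is left unused. Conversely, every stable footprint has a derivation.

This theorem is not effective. For A = Tree(y), the witness set is infinite even up to isomorphism. The accompanying algorithm is incomplete. It needs user-written scripts to manipulate predicates and previously packaged wands, "since complete automation in such cases is infeasible" [1, App. J]. Later work treats the semantics of fractional wands [2] and the soundness of verifier encodings [3]. We know of no complete package algorithm for user-defined inductive predicates.

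The strongest related decision procedures are the following.

- Without inductive predicates, quantifier-free separation logic is PSPACE-complete [4]. Adding list segments makes it undecidable [5]. Decidability with list segments returns if the semantics of ∗ and −∗ is changed [6].
- For progressing, connected and established (PCE) predicates, entailment between symbolic heaps, which contain no wands, is decidable [7] and 2EXPTIME-hard [8]. Decidability was recently extended to structures overlaid on different fields [9].
- Matheja, Pagel and Zuleger [10] decide *guarded* separation logic over PCE predicates in 2EXPTIME. A wand may occur only as E ∧ (A −∗ B), where the guard E already describes the footprint, and the formula true is unavailable. They also show that allowing unguarded wands without restriction is undecidable.

Packaging needs unguarded wands, because the footprint is the unknown. Intuitionistic assertions need true. Theorem 1 handles both, in a fragment that contains guarded separation logic, with no increase in complexity class.

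Our derivation forests and their finite summaries adapt those of [10]. The notion of heaps being *apart* comes from [6], and the treewidth bound in Lemma 6 from [7]. The main new ingredients are a preservation theorem for arbitrary heaps (Theorem 9) and the construction of small-treewidth bases (Section 5).

The theorem of [1] applies to arbitrary separation algebras. Ours strengthens its conclusion for heaps with exclusive ownership, with quantifiers confined to predicate definitions and no data constraints. Theorem 2 shows that some such restriction is unavoidable.

## 2. Setting and results

### Heaps and predicates

Loc is a countably infinite set containing nil. A *heap* is a finite partial map h from Loc∖{nil} to Loc^k. A *cell* l ∈ dom h *points to* the entries of h(l). We write loc(h) for the set of locations that are allocated or pointed to.

Predicates are defined by a finite system Φ of rules

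p(x₁,…,x_r) ⇐ ∃ȳ. (x₁ ↦ t̄ ∗ q₁(ū₁) ∗ … ∗ q_j(ū_j)) ∧ θ.

Terms are variables or nil, and θ is a conjunction of equalities and disequalities. The left side is the *head* and the qᵢ(ūᵢ) are the *calls*. The first argument of a predicate atom is its *address*. We treat ↦ itself as a predicate with one rule.

An *instance* of a rule assigns locations to its variables so that θ holds. A *derivation* of p(b̄) is a finite tree of instances with pairwise distinct, non-nil head addresses. Its root has head p(b̄), and the calls of each node are matched bijectively with the heads of its children. The models of p(b̄) are the heaps formed by the cells of its derivations. We assume:

- **(Con)** The address of every call occurs in t̄.
- **(Est)** In a model of p(b̄), every location pointed to is allocated, occurs in b̄, or is nil.

Every PCE system has this form, and (Est) follows from establishment by induction on derivations.

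Call Φ *ancestral* if, in each rule, every existential variable is the address of a call and is not a later argument of any call. The usual definitions of nonempty list segments, doubly linked lists, trees and trees with parent pointers are ancestral. Trees with linked leaves are not.

### Assertions

Let π range over Boolean combinations of equalities between terms, including true and false. These hold independently of the heap. *Assertions* G, *exact assertions* E and *hypotheses* H are given by

G ::= π | E | G ∧ G | G ∨ G | G ∗ G | G −∗ G

E ::= emp | p(t̄) | E ∗ E | E ∨ E | E ∧ G | E ∧ ¬G | E ∧ (E −⊛ G)

H ::= π | E | H ∧ π | H ∨ H | H ∗ H | G −∗ E.

The semantics is the standard one. In particular, h ⊨ E −⊛ G means that h ⊎ a ⊨ G for some model a of E disjoint from h.

Every negation-free, quantifier-free formula is an assertion. The formulas of guarded separation logic are exact, with their pure atoms written emp ∧ π. The intuitionistic reading of a negation-free formula is obtained by replacing each spatial atom α by α ∗ true.

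### Packaging problems

A *packaging problem* consists of Φ, an assertion P describing the current state, a wand A −∗ B, and an assertion R required of the remainder (possibly true). It asks whether

P ⊨ (A −∗ B) ∗ R.

This problem, or any entailment P ⊨ Q between assertions, is *admissible* if at least one of the following holds.

- **(I)** P and the antecedents of all wands in the problem are hypotheses.
- **(II)** Φ is ancestral. The assertions are then unrestricted.

For example, the package operation in the loop of [1, Fig. 1] requires a proof script in [1]. Omitting the unconstrained data field, it asks for the wand Tree(y) −∗ Tree(x), with R = Tree(y) and

P = y₀ ↦ (y,r) ∗ Tree(y) ∗ ((emp ∧ r = nil) ∨ Tree(r)) ∗ (Tree(y₀) −∗ Tree(x)).

By (II), it is admissible in both the classical and the intuitionistic reading.

Let n be the size of the problem. Given a valuation of its variables, let X consist of their values and nil, so that |X| ≤ n. Locations in X are *named*. The *cone* C_x(h) of a named cell x consists of x and the locations reachable from x by a pointer path that, after x, visits only unnamed locations. Put C_Y(h) = ⋃_{x∈Y} C_x(h).

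**Theorem 1 (effective soundness and completeness).** Consider a packaging problem of size n. In (a) and (b), fix a valuation.

**(a) Finite witness sets.** There is a set W of at most 2^(2^poly(n)) models of A, depending only on Φ, A and the valuation, with the following property. Let σ be any heap, and rename the unnamed locations of W away from loc(σ). Then f ⊆ σ is a footprint of A −∗ B if and only if f ⊎ a ⊨ B for every a ∈ W disjoint from f. Consequently, Theorems 1 and 2 of [1] hold with S_A = W.

**(b) Few candidate splits.** If σ ⊨ (A −∗ B) ∗ R, this is witnessed by a split in which one part has domain D ∪ C_L(σ), for some L ⊆ D ⊆ X. There are at most 2·3ⁿ such splits, however large σ is.

**(c) A complete algorithm.** For admissible problems, W can be computed and the problem decided in time 2^(2^poly(n)). The algorithm returns either a model of P that has no valid split, or a finite table giving a valid split of every model of P. Every admissible entailment is decidable within the same bound.

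In (c), heaps are output as terms with shared subterms.

**Theorem 2 (limits).**

**(a)** Admissible packaging is 2EXPTIME-hard, hence 2EXPTIME-complete.

**(b)** Without admissibility, the valid packaging problems are not recursively enumerable. This holds even if the wand to be packaged is fixed and P contains one wand and no conjunction. The sets W are not computable in general.

**(c)** If fractional predicate instances are allowed, as in [1, Section 4], it is undecidable whether the empty state is a footprint of a given non-nested wand.

## 3. Forests

Fix a finite set X ∋ nil of named locations. A *renaming* is a permutation of Loc that fixes X pointwise, and a *copy* of a heap is its image under a renaming. Copies satisfy the same assertions.

Put D(h) = X ∩ dom h. Two heaps are *apart* if they are disjoint and no unnamed location occurs in both. If D(h) ∩ D(a) = ∅, then some copy of a is apart from h.

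A *forest* F assigns to each l in a finite set dom F ⊆ Loc∖{nil} a rule instance whose head has address l. Its cells form a heap h_F. We require:

- **(F1)** Every unnamed location pointed to in h_F lies in dom F.
- **(F2)** Every unnamed l ∈ dom F is the address of exactly one call occurrence in F, and this call equals the head at l. The calling cell is the *parent* of l.
- **(F3)** Following parents from any cell leads to a named cell. Thus F is a disjoint union of trees T_x, one for each *root* x ∈ X ∩ dom F.
- **(F4)** Within each tree, the calls with named addresses, called *holes*, have pairwise distinct addresses.

The *interface* of F lists, for each root x, the head at x and the set of holes of T_x. A *marking* is any set of unnamed locations of the interface that includes all those lying in dom F. A *profile* of F is its interface together with a marking, taken up to renaming. A forest may have several profiles.

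An interface has at most |X|(|X|+1) atoms. Hence there are at most 2^poly(n,|X|) profiles.

We say that F *lies in* h if h_F ⊆ h, and we use the following notation.

- Π_Y(h) is the set of profiles of forests with root set Y that lie in h.
- L(h) is the set of *live* names, those that are a root of some forest lying in h.
- h is *tight* if h = h_F for some forest F. In that case L(h) = D(h).

The empty heap is tight.

**Lemma 3 (locality).** If F lies in h and has root set Y, then dom F = C_Y(h). Suppose h ⊆ h′, Y ⊆ D(h), and either C_Y(h) or C_Y(h′) is contained in dom h. Then the names in Y have the same cones in h and h′, and the same forests with root set Y lie in both. This applies whenever Y ⊆ L(h).

*Proof.* (F1) gives C_Y(h) ⊆ dom F. The converse follows from (F3), since by (Con) a parent points to its children. Under the second hypothesis, the paths defining the cones use only cells of h, so the cones agree. The forests then agree by the first statement. ∎

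Say that an interface *assembles to* p(b̄), where b̄ is named, if:

- the head at b₁ is p(b̄), and every hole equals one of the listed heads;
- b₁ is the address of no hole, and every other root is the address of exactly one hole;
- every root is reachable from b₁ by repeatedly passing from x to the address of a hole of T_x.

This property is invariant under renaming.

**Lemma 4.** For named b̄, we have h ⊨ p(b̄) if and only if h is tight and some profile in Π_{D(h)}(h) assembles to p(b̄).

*Proof.* Cut a derivation at its named cells. The result satisfies (F1) by (Est). It satisfies (F2)–(F4) because the nodes have distinct addresses and the root is named. Its interface assembles to p(b̄).

Conversely, if h is tight, every forest in h with root set D(h) covers h, by Lemma 3. If its interface assembles to p(b̄), plugging its trees into the holes gives a derivation. ∎

An *amalgam* of two profiles with disjoint root sets is formed as follows. Choose representatives (J₁,M₁) and (J₂,M₂) with M₁ ∩ M₂ = ∅. Take the interface J₁ ∪ J₂, and mark any set of its unnamed locations that contains M₁ ∪ M₂.

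**Lemma 5 (union).**

1. The union of two forests with disjoint domains is a forest. If dom F is partitioned into two sets, neither pointing to an unnamed cell of the other, then both restrictions of F are forests.
2. Let h₁ and h₂ be disjoint, and let Yᵢ ⊆ L(hᵢ). Then Π_{Y₁∪Y₂}(h₁ ⊎ h₂) is the set of amalgams of members of Π_{Y₁}(h₁) and Π_{Y₂}(h₂).
3. If h₁ and h₂ are apart, then L(h₁ ⊎ h₂) = L(h₁) ∪ L(h₂), and h₁ ⊎ h₂ is tight only if both are.

*Proof.* In both statements of (1), a call with an unnamed address stays within its own part, by (Con) and (F1). Conditions (F1)–(F4) therefore hold for the whole exactly when they hold for each part. Statement (3) follows by restricting forests to dom h₁ and dom h₂.

For (2), a forest with root set Y₁ ∪ Y₂ has domain C_{Y₁}(h₁) ∪ C_{Y₂}(h₂), by Lemma 3. By (1) it is a union of forests Fᵢ lying in hᵢ. Their least markings are disjoint and are contained in every marking of the union. So every profile of the union is an amalgam.

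Conversely, consider an amalgam of (J₁,M₁) and (J₂,M₂). There are forests Fᵢ in hᵢ and renamings βᵢ taking Jᵢ to the interface of Fᵢ. For unnamed v in Jᵢ, we have βᵢ(v) ∈ dom Fᵢ only if v ∈ Mᵢ.

Define γ on the unnamed locations of J₁ ∪ J₂. If v occurs in Jᵢ and βᵢ(v) ∈ dom Fᵢ, put γ(v) = βᵢ(v). This happens for at most one i. Send the remaining v to distinct new locations. Then γ is injective.

On the unnamed interface locations of Fᵢ, the map γβᵢ⁻¹ fixes those in dom Fᵢ and sends the others outside X ∪ dom Fᵢ. It therefore extends to a renaming ρᵢ that fixes dom Fᵢ pointwise. By (F1), ρᵢFᵢ has the same heap as Fᵢ. The forest ρ₁F₁ ∪ ρ₂F₂ has interface γ(J₁ ∪ J₂), and the unnamed interface locations that it allocates lie in γ(M₁ ∪ M₂). So it has the given amalgam as a profile. ∎

Let Γ(h) be the graph on the unnamed locations of h in which two locations are adjacent if they occur in the same cell, as address or entry. The *width* of h is the treewidth of Γ(h). Passing to a subheap does not increase width. The width of an apart union is the maximum of the two widths.

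**Lemma 6.** Every model of an exact assertion is tight and has width at most n.

*Proof.* By induction on the assertion, the model is a disjoint union of models of atoms with named arguments. These are pairwise apart by (Est). The union is tight by Lemmas 4 and 5. It remains to bound the width for one atom.

Take a derivation. For each unnamed v, divide the nodes whose instances mention v into connected parts of the derivation tree. In each part that does not contain the node allocating v, replace v by a new location.

Each instance is changed injectively and keeps its address, and calls still match heads. We thus obtain a derivation of the same atom. By (Est), no cell points to a new location, so the heap is unchanged. The sets of unnamed locations mentioned at the nodes now form a tree decomposition with bags of size at most n. ∎

## 4. The preservation theorem

Write h ≼ h′ if the following conditions hold.

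- **(P1)** D(h) ⊆ D(h′).
- **(P2)** Π_Y(h) = Π_Y(h′) for every Y ⊆ L(h).
- **(P3)** For x, y ∈ L(h), the cones of x and y meet in h if and only if they meet in h′.
- **(P4)** If h is tight, then h′ is tight and D(h) = D(h′).

Condition (P2) implies L(h) ⊆ L(h′). The relation is reflexive and is unaffected by replacing either heap with a copy. If h is tight, then h ≼ h′ implies h′ ≼ h.

**Lemma 7 (splitting).** If h₁ ⊎ h₂ ≼ h′, then h′ = h₁′ ⊎ h₂′ with hᵢ ≼ hᵢ′. For at least one i, the domain of hᵢ′ is Kᵢ = D(hᵢ) ∪ C_{L(hᵢ)}(h′).

*Proof.* Put h = h₁ ⊎ h₂. By Lemma 3, the cones in h of the names in L(hᵢ) lie in hᵢ. By (P1)–(P3), K₁ and K₂ are therefore disjoint subsets of dom h′.

Give Kᵢ to hᵢ′. If some hⱼ is not tight, give all remaining cells to hⱼ′, for one such j. If both are tight, no cells remain. Indeed, h is then tight, so (P4) and Lemma 3 give dom h′ = C_{D(h)}(h′) = K₁ ∪ K₂.

We check hᵢ ≼ hᵢ′. Condition (P1) is clear. For names in L(hᵢ), Lemma 3 says that cones and forests agree between hᵢ and h, and between hᵢ′ and h′. So (P2) and (P3) are inherited from h ≼ h′.

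If hᵢ is tight, then dom hᵢ′ = C_{D(hᵢ)}(h′). By (P2) this is the domain of a forest with root set D(hᵢ), which gives (P4). ∎

**Lemma 8 (gluing).** Suppose h ≼ h′ and a ≼ a′, where h and a are apart and h′ and a′ are disjoint. Then h ⊎ a ≼ h′ ⊎ a′.

*Proof.* Condition (P1) is clear. By Lemma 5(3), L(h ⊎ a) = L(h) ∪ L(a). Condition (P2) follows by applying Lemma 5(2) to both unions.

By Lemma 3, a name in L(h) has its cone inside h in the first union and inside h′ in the second. The same holds for L(a), with a and a′. This gives (P3).

If h ⊎ a is tight, then so are h and a. Hence h′ and a′ are tight with the same named cells, and Lemma 5(1) gives (P4). ∎

The heaps h′ and a′ need not be apart. This asymmetry is what lets us treat the standard wand, whose extensions may allocate locations that the footprint points to.

**Theorem 9.** If h ≼ h′ and h ⊨ G, then h′ ⊨ G.

*Proof.* We use induction on G. Pure formulas, ∧ and ∨ are immediate. The formula emp says that the heap is tight and has no named cell, which (P4) preserves. Predicate atoms follow from Lemma 4, (P2) and (P4). The case of ∗ is Lemma 7.

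Let h ⊨ A −∗ B, and let a′ ⊨ A be disjoint from h′. By (P1), some copy a of a′ is apart from h. Then h ⊎ a ⊨ B, and h ⊎ a ≼ h′ ⊎ a′ by Lemma 8. By induction, h′ ⊎ a′ ⊨ B.

If h ⊨ E ∧ ¬G, then h is tight by Lemma 6, so h′ ≼ h as well. The induction hypothesis applies in both directions.

Finally, let h ⊨ E ∧ (E′ −⊛ G), with witness a ⊨ E′. The heaps h and a are tight and disjoint, hence apart. Since D(h′) = D(h), some copy a′ of a is disjoint from h′. Lemma 8 and induction give h′ ⊎ a′ ⊨ G, and h′ ⊨ E by induction. ∎

A *basis* of A is a set W of models of A such that every model a of A satisfies u ≼ a for some u ∈ W.

**Corollary 10.** Let W be a basis of A whose members share no unnamed location with f. Then f ⊨ A −∗ B if and only if f ⊎ u ⊨ B for all u ∈ W disjoint from f.

*Proof.* Necessity is clear. For sufficiency, let a ⊨ A be disjoint from f, and choose u ≼ a in W. By (P1), u is apart from f. So f ⊎ u ⊨ B, and f ⊎ u ≼ f ⊎ a by Lemma 8. Apply Theorem 9. ∎

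## 5. Bases of small width

In this section |X| ≤ n. Put m = n² and w = n + m + 2m(m+2)n³.

**Proposition 11.** If A is a hypothesis, or if Φ is ancestral, then the models of A of width at most w form a basis of A.

For D ⊆ X∖{nil}, let the *stub* s(D) have the cells in D and one unnamed cell. All their entries equal one unallocated, unnamed location. The stub has width at most 1, has no live name, and is not tight. Thus s(D) ≼ a whenever D ⊆ D(a).

### Hypotheses

*Proof of Proposition 11 for hypotheses.* Given a ⊨ H, we find a model u ≼ a of width at most n, by induction on H.

For pure H take s(∅). For exact H take a itself, by Lemma 6. The cases H ∧ π and H₁ ∨ H₂ are immediate. For H₁ ∗ H₂, take apart copies of the two heaps supplied by induction and apply Lemma 8.

Now let a ⊨ G −∗ E. If some model of G is disjoint from a, then a is a subheap of a model of E, so u = a works. Otherwise every model of G allocates a name in D(a), since a model that did not would have a copy disjoint from a. Then s(D(a)) satisfies the wand vacuously. ∎

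### Ancestral systems

Here different cones can overlap in complicated ways. For example, two trees can share their leaves in an arbitrary order. We remove almost all such sharing.

A *component* of h is a strongly connected component of the pointer graph on its unnamed cells. A component K ⊆ C_Y(h) is a *Y-junction* if at least two cells of C_Y(h)∖K point into K.

**Lemma 12.** Let Φ be ancestral, and let F be a forest in h with root set Y. Then:

1. h_F has width at most n + m;
2. h has at most m Y-junctions;
3. for each component K ⊆ dom F, the pointers from dom F∖K into K have at most 2m distinct targets.

*Proof.* Let S be the set of unnamed arguments of the heads at the roots, so |S| ≤ m.

Because Φ is ancestral, an unnamed head argument at a non-root cell l is either l or a head argument at its parent. An unnamed value of an existential variable at l is a child of l. It follows that every pointer to an unnamed location goes to a child, to an ancestor (possibly the cell itself), or into S.

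It also follows that, for unnamed v ∉ S, the cells whose instances mention v form a connected part of one tree. Take as the bag at l the set S together with the unnamed locations mentioned at l, and join the trees arbitrarily. This proves (1).

Let K ⊆ dom F be a component, and put r = |K ∩ S|. Call c ∈ K a *top* if its parent is not in K. A downward tree path between two cells of K lies in K. Hence no proper ancestor of a top is in K, and the subtrees below distinct tops are disjoint.

Suppose there are at least two tops. Each top c is reached within K from another top. The first pointer on this path that enters the subtree of c does not go to a child, since the parent of c is outside K. It does not go to an ancestor either, since its source is outside that subtree. So its target is in K ∩ S. Thus K has at most max(1,r) tops.

A pointer entering K from dom F∖K cannot go to an ancestor, since its source would then belong to K. It therefore goes into S or from a parent to a top. There are at most r + max(1,r) ≤ 2m targets, which proves (3).

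If r = 0, only the parent of the unique top points into K from dom F∖K. So every Y-junction meets S, which proves (2). ∎

**Lemma 13 (unsharing).** If Φ is ancestral, then for every heap a there is a heap u of width at most w with u ≼ a ≼ u.

*Proof.* If a is tight, take u = a, by Lemma 12(1). Otherwise let L = L(a), and let g be the restriction of a to C_L(a). By Lemma 3, g has the same forests and the same live cones as a.

*Selecting components.* For each pair x, y ∈ L, allowing x = y, select components of g as follows.

- If there are at most m {x,y}-junctions, select them all.
- Otherwise select m+1 of them, and call the pair *bad*.
- If x ≠ y and their cones meet, also select one component in the intersection.

At most (m+2)n² components are selected.

*Copying the others.* Process the components in topological order, predecessors first. Leave selected components unchanged. Replace an unselected component K by one copy for each cell of the current heap outside K that points into K. Redirect that cell's pointers to its own copy. Pointers leaving K are retained in every copy.

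Call the result g′. Its components are the selected components and the copies. Each copy has exactly one predecessor cell outside it, and no cell points into two copies of the same component. Every cell of g′ lies in the cone of a name in L.

Let φ send each cell of g′ to its original and fix X. It commutes with taking entries. Paths therefore project and lift, and φ(C_x(g′)) = C_x(g) for x ∈ L.

*Intersections of cones are preserved.* Cones that meet in g′ meet in g, by projection. Distinct cones that meet in g share a selected component. That component has only one preimage, so they also meet in g′.

*Profiles are preserved.* Let Y ⊆ L. Suppose first that Y contains no bad pair. Every Y-junction is an {x,y}-junction for some x, y ∈ Y, and so it is selected.

We show that φ is injective on C_Y(g′), by induction in topological order. Named cells and selected components are not duplicated. An unselected K ⊆ C_Y(g) has only one predecessor cell l in C_Y(g)∖K. Any copy of K in C_Y(g′) has its predecessor in C_Y(g′), and this predecessor maps to l. By induction there is only one such cell, and hence only one such copy.

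The restrictions of g′ and g to the cones of Y are thus copies of each other. So Π_Y(g′) = Π_Y(g).

Suppose instead that Y contains a bad pair. Its m+1 selected junctions are Y-junctions of g. They are also Y-junctions of g′, because distinct predecessors lift to distinct predecessors. By Lemma 12(2), Π_Y(g) and Π_Y(g′) are both empty.

*The width is small.* We now know that L(g′) = L. For each x ∈ L, fix a forest F_x in g′ having x as a root. Let Z be the set of targets of pointers that enter a selected component from outside it. Each such pointer starts in some F_x. Lemma 12(3) gives |Z| ≤ 2m(m+2)n³.

Divide the cells of g′ into blocks. Each named cell and each selected component starts a block, and each copy joins the block of its predecessor. Every block lies in one cone, hence in some F_x. Pointers between different blocks end in X ∪ Z.

Therefore Γ(g′) − Z is a disjoint union of graphs, each a subgraph of some Γ(h_{F_x}). By Lemma 12(1), g′ has width at most n + m + |Z| ≤ w.

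Finally, let u be an apart union of g′ and s(D(a)∖L). Neither u nor a is tight. They have the same named cells, profiles and intersections of live cones. Hence u ≼ a ≼ u. ∎

Lemma 13 and Theorem 9 prove the remaining case of Proposition 11.

## 6. Computing with types

The *colour* of an unnamed cell l of h is the set {x ∈ L(h) : l ∈ C_x(h)}. The *type* of h is τ_X(h) = (D, Π, N, V), where:

- D = D(h);
- Π is the family of all sets Π_Y(h);
- N is the set of pairs (x,y) ∈ L(h) × X such that some cell of C_x(h) points to y;
- V is the set of colours that occur.

There are at most 2^(2^poly(n,|X|)) tuples of this shape.

The family Π determines L(h). The heap is tight exactly when Π_D ≠ ∅ and ∅ ∉ V. The cones of two distinct live names meet exactly when some colour contains both names. So types determine ≼. By Theorem 9, heaps of equal type satisfy the same assertions.

For D₁ ⊆ D and V₁ ⊆ V, let h[D₁,V₁] consist of the cells in D₁ and the unnamed cells whose colour is in V₁.

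**Lemma 14.** Each of the following can be computed from the given types in time 2^(2^poly(n,|X|)).

1. *Union:* τ_X(h ⊎ a) from τ_X(h) and τ_X(a), when h and a are apart. We write it τ_X(h) ⊗ τ_X(a).
2. *Restriction:* τ_X(h[D₁,V₁]) from τ = τ_X(h). We write it τ[D₁,V₁].
3. *Adding a name:* τ_{X∪{z}}(h) from τ_X(h), when z ∉ X ∪ loc(h).
4. *Forgetting a name:* τ_X(h) from τ_{X∪{z}}(h), when z ∉ X.

*Proof.* (1) Take the unions of the components D, N and V. Compute Π by Lemma 5.

(2) By Lemma 3, a forest with root set Y survives exactly when Y ⊆ D₁ and every colour in V that meets Y belongs to V₁. This determines the new profiles and the new live set L₁. The cones of L₁ are unchanged. Restrict N to L₁ × X, and take the colours c ∩ L₁ for c ∈ V₁.

(3) No cell has address z or points to z. So the forests, D, N and V are unchanged. The new profiles are obtained from the old ones by giving the name z to at most one unmarked, unnamed location. Every such choice is realised, because unnamed locations outside dom F can be permuted without changing h_F.

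(4) Every forest over X is also a forest over X ∪ {z}, cut at z if it contains z. Conversely, let F be a forest over X ∪ {z}.

- If z is not a root, then F is a forest over X exactly when (x,z) ∉ N for all its roots x. Its interface is unchanged. If z occurs there, it may be marked or unmarked.
- If z is a root, then F is a forest over X exactly when three conditions hold. Precisely one hole has address z. This hole equals the head at z and lies in a tree T_x with x ≠ z. After T_z is plugged into it, the holes of T_x have distinct addresses. The new interface is obtained by this plugging, and z is marked if it still occurs.

In both cases, keep the old marks on the locations that remain. All of this can be read from the profiles and N, so we obtain the new Π and the new live set L′.

For x ∈ L′, the new cone is C_x ∪ C_z if (x,z) ∈ N, and C_x otherwise. In the first case z was live, by (F1). The new N therefore consists of the pairs (x,y) ∈ L′ × X such that (x,y) ∈ N, or both (x,z) and (z,y) are in N. The new colours are the sets

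{x ∈ L′ : x ∈ c, or z ∈ c and (x,z) ∈ N},

where c ranges over V, and also takes the value {z} if z ∈ D. Finally, remove z from D.

Each operation only enumerates profiles, pairs of profiles with their identifications of locations, and colours. This gives the time bound. ∎

**Lemma 15.** For |X| ≤ n, one can compute in time 2^(2^poly(n)) a set U of types over X that contains the type of every heap of width at most w. Each member of U comes with a term describing a heap of that type.

*Proof.* Fix a pool of w+1 locations outside X. Consider types over X ∪ Z, for subsets Z of the pool.

Start with the types of the empty heap and of the single cells whose locations all lie in X ∪ Z. These are computed by enumerating rule instances up to renaming. Close this set under:

- union of types over the same names with disjoint D;
- adding or forgetting a name from the pool;
- permutations of the pool.

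Let U consist of the resulting types over X. Since w is polynomial in n, saturation takes doubly exponential time.

Every generated type is realised: use apart copies for a union, and a copy avoiding z when adding z. Recording how each type first arose gives the required terms.

Now let h have width at most w. Take a nice tree decomposition of Γ(h), built from introduce, forget and join nodes, with empty bags at the root and the leaves [11]. The unnamed locations of a cell form a clique, so we can assign each cell to one node whose bag contains them.

Let h_t consist of the cells assigned at or below node t, and treat the locations of its bag as additional names. An introduced location does not occur in the heap below it. At a join, the two heaps are apart relative to these names. A cell assigned to t has only named locations, so it is apart from the rest.

By induction, the type of h_t is generated once its bag is renamed into the pool. At the root we obtain τ_X(h) ∈ U. ∎

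## 7. Proof of Theorem 1

**(a)** Choose one model of A of each type that occurs among its models. This is a basis W of the stated size, and Corollary 10 gives the equivalence.

Heaps under ⊎ form a separation algebra in the sense of [1]. All states are stable. All assertions are well-formed, since only the empty heap is pure. Rename W away from σ, and let A_W be the semantic assertion whose models are exactly the members of W. We have just shown that A −∗ B and A_W −∗ B have the same footprints inside σ. Applying Theorems 1 and 2 of [1] to A_W −∗ B gives both theorems for A −∗ B with S_A = W.

**(b)** Apply Lemma 7 to a valid split of σ, with h′ = σ. The resulting split is valid by Theorem 9.

**(c)** Let P ⊨ Q be admissible. Only the equalities among the variables and nil matter, so it suffices to treat 2^poly(n) valuations. Fix one and compute U.

For each subassertion G, working upwards, we compute a set ⟦G⟧ of tuples such that

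h ⊨ G if and only if τ_X(h) ∈ ⟦G⟧, for every heap h. (†)

We process all tuples of the right shape, using the formulas of Lemma 14. Answers on tuples that are not types of heaps are irrelevant, because union and restriction take genuine types to genuine types. Call two tuples *compatible* if their components D are disjoint.

- **Pure formulas, emp and atoms** are evaluated directly, using the test for tightness and Lemma 4.
- **∧, ∨ and guarded negation** are evaluated by intersection, union and difference.
- **G₁ ∗ G₂.** Accept τ if there are D₁ and V₁ with τ[D₁,V₁] ∈ ⟦G₁⟧ and τ[D∖D₁,V∖V₁] ∈ ⟦G₂⟧.
- **G₁ −∗ G₂.** Accept τ if τ ⊗ υ ∈ ⟦G₂⟧ for every compatible υ ∈ U ∩ ⟦G₁⟧.
- **E ∧ (E′ −⊛ G).** Accept τ if τ ∈ ⟦E⟧ and τ ⊗ υ ∈ ⟦G⟧ for some compatible υ ∈ U ∩ ⟦E′⟧.

We verify (†) by induction. The first two clauses are immediate.

The clause for ∗ is sound by Lemma 14(2). For completeness, take a valid split h = h₁ ⊎ h₂ and apply Lemma 7 with h′ = h. The new split is valid by Theorem 9. One of its parts is

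h[D(hᵢ), {c ∈ V : c ∩ L(hᵢ) ≠ ∅}],

and the other is the complement. So the clause considers this split.

For the wand, admissibility and Proposition 11 show that representatives of the types in U ∩ ⟦G₁⟧ form a basis of G₁. Choose them to share no unnamed location with h. The clause is then exactly the test of Corollary 10, by Lemma 14(1).

For −⊛, Lemma 6 shows that every model of E′ has its type in U. Disjoint models of E and E′ are tight, hence apart. So Lemma 14(1) applies, and (†) is proved.

By Proposition 11, representatives of U ∩ ⟦P⟧ form a basis of P. With Theorem 9, this gives

P ⊨ Q if and only if U ∩ ⟦P⟧ ⊆ ⟦Q⟧.

If the inclusion fails, Lemma 15 supplies a counterexample heap.

For a packaging problem, take Q = (A −∗ B) ∗ R. Let W consist of the representatives of U ∩ ⟦A⟧, which form a basis of A. For each τ ∈ ⟦Q⟧, record a pair (D₁,V₁) found by the clause for ∗.

If the entailment holds, every σ ⊨ P has τ_X(σ) ∈ ⟦Q⟧, by (†). For the pair recorded at that type, σ[D₁,V₁] is a footprint and its complement satisfies R. The type of a given σ is computable by enumerating its forests up to renaming of locations outside loc(σ) ∪ X.

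There are doubly exponentially many tuples, members of U and pairs (D₁,V₁). The total time is therefore 2^(2^poly(n)), regardless of how deeply wands are nested. ∎

## 8. Proof of Theorem 2

**(a)** Deciding p(x) ⊨ q(x) for predicate atoms over PCE systems is 2EXPTIME-hard [8]. This entailment is equivalent to emp ⊨ (p(x) −∗ q(x)) ∗ emp, which satisfies (I).

**(b)** We encode grammars by parse trees with linked leaves, following [10]. Take two context-free grammars over {0,1} in Chomsky normal form, with disjoint nonterminals and start symbols S₀ and S₁. Disjointness of their languages is undecidable [12]. Since non-disjointness is recursively enumerable, disjointness is not.

Use the rules

- c₀(u,v) ⇐ u ↦ (v,nil);
- c₁(u,v) ⇐ u ↦ (v,u);
- M(x,u,v) ⇐ x ↦ (u,nil) ∗ c_b(u,v), for each production M → b;
- M(x,u,v) ⇐ ∃l,r,t. x ↦ (l,r) ∗ M′(l,u,t) ∗ M″(r,t,v), for each production M → M′M″.

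Every model of M(x,u,v) allocates x and u, so the system is PCE.

Put G_b = S_b(x_b,u,nil). A model of G_b consists of a parse tree and a list from u to nil that spells the derived word. In any heap, the path from u along first entries is unique. So a heap containing models of both G₀ and G₁, possibly overlapping, yields a common word. Conversely, a common word yields such a heap: place two disjoint parse trees over one list.

Put Z_b = c_b(z,nil) and

P = Z₀ ∗ ((Z₀ ∨ Z₁) −∗ ((Z₀ ∗ G₀ ∗ true) ∨ (Z₁ ∗ G₁ ∗ true))).

In a model of P, we have z ≠ nil, and the footprint f of the wand does not allocate z. Extending f by the cell Z_b can satisfy only the disjunct with index b. So f contains models of both G₀ and G₁. Conversely, any heap containing both is a footprint when z is a new location.

Thus P is satisfiable exactly when the languages intersect. Since emp −∗ false is unsatisfiable,

P ⊨ (emp −∗ false) ∗ true

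holds exactly when the languages are disjoint.

A witness set W for the antecedent P is empty exactly when P is unsatisfiable, as one sees by taking f empty and B = false. So W is not computable in general.

This example violates (I) only through the two occurrences of "∗ true" in P. It violates (II) only through the variable t.

**(c)** With fractional permissions, two half-permission states can be combined exactly when they agree on their common cells. Fix distinct non-nil values for x₀, x₁ and u. By the argument in (b), G₀^(1/2) ∗ G₁^(1/2) is satisfiable exactly when the languages intersect. The empty state is therefore a footprint of

(G₀^(1/2) ∗ G₁^(1/2)) −∗ false

exactly when they are disjoint. ∎
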